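\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title{A Quadratic Vertex Kernel for\\ Maximum Internal Spanning Tree above Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every connected graph $G$ has a spanning tree with at least $\tau(G)-1$ internal vertices, where $\tau(G)$ is the vertex cover number. We show that the question whether $G$ has a spanning tree with at least $k$ internal vertices can be kernelized in terms of the excess of $k$ over this guarantee. Given $G$, $k$ and an integer $p\ge1$ with $k\le\tau(G)+p$, our algorithm computes in polynomial time an equivalent instance on $O(p^2)$ vertices, however large $k$ is. A simpler version does not need to know $p$ and outputs at most $150\,\chi(G)\,p$ vertices, where $\chi(G)$ is the chromatic number.
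\end{abstract}

\section{Introduction}

An instance of \textsc{Maximum Internal Spanning Tree} (\textsc{MIST}) consists of a connected graph $G$ on $n$ vertices and an integer $k$. The question is whether some spanning tree of $G$ has at least $k$ internal vertices. The case $k=n-2$ is \textsc{Hamiltonian Path}.

A \emph{kernelization} replaces an instance, in polynomial time, by an equivalent one whose size is bounded in terms of a parameter. For \textsc{MIST} the usual parameter is $k$. Prieto and Sloper~\cite{PS} obtained a kernel with $O(k^2)$ vertices. Fomin, Gaspers, Saurabh and Thomass\'e~\cite{FGST} reduced this to $3k$, and Li, Wang, Chen and Cao~\cite{LWCC} to $2k$, which is the best published bound.

The parameter $k$ is large in every nontrivial instance of a graph with large vertex cover number $\tau(G)$. Indeed, the root and the internal vertices of a depth first search tree form a vertex cover, so the answer is yes whenever $k\le\tau(G)-1$. It is therefore natural to ask for a kernel whose size depends only on $k-\tau(G)$. The bounds above do not give this even for $k=\tau(G)$.

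Our main result, Theorem~\ref{thm:main}, is such a kernel: \emph{if $k\le\tau(G)+p$ for a given integer $p\ge1$, then $(G,k)$ can be reduced in polynomial time to an equivalent instance on $O(p^2)$ vertices.} By taking the smaller of this output and that of~\cite{LWCC}, one gets $\min\{2k,O(p^2)\}$ vertices. As a corollary, such instances can be solved in time $2^{O(p^2)}+n^{O(1)}$.

Since $\tau(G)$ is NP-hard to compute, the inequality $k\le\tau(G)+p$ is a promise on the input. Any efficiently computable upper bound on the independence number, for instance the Lov\'asz number~\cite{GLS}, yields a valid $p$. Theorem~\ref{thm:chi} needs no promise and gives $150\,\chi(G)\max\{1,k-\tau(G)\}$ vertices. So the kernel is linear in $k-\tau(G)$ on planar graphs, and on every class of bounded chromatic number. We do not obtain a linear bound in $k-\tau(G)$ for all graphs, and we do not improve the constant in $2k$.

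The closest work is that of Fomin, Golovach, Jedli\v{c}kov\'a, Kratochv\'il, Sagunov and Simonov~\cite{FGJKSS}. For a graph with independence number $\alpha$, they find either a minimum path cover, or a cover by at most $\alpha-p$ paths, in time $2^{p^{O(p^4)}}n^{O(1)}$. We follow their two-stage plan: first isolate many cliques behind a small separator and discard most of them, then cut the rest into highly connected pieces. In the first stage we must also control the branchings of a tree, and we discard cliques by extending the reduction rule of~\cite{FGST} from vertices to cliques. In the second stage, the spanning linkage theorem of~\cite{JK,FGJKSS} needs connectivity proportional to the \emph{product} of $\alpha$ and the number of paths. We work with their \emph{sum}, plus a logarithmic term. To make this possible we show that an optimal tree needs to leave a clique only $O(\alpha)$ times. We also use P\'osa's rotations~\cite{Posa} and a parity argument in the style of Catlin~\cite{Catlin}.

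Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:alg} presents the kernelization algorithm, which rests on two combinatorial lemmas. These are proved in Sections~\ref{sec:structure} and~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are simple unless called multigraphs, and cliques are nonempty. For a vertex set $A$ of a graph $H$, we write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$, and $\alpha(A)$ for the independence number of $H[A]$. An edge \emph{leaves} $A$ if exactly one of its ends is in $A$. The graph $H^A$ is obtained from $H$ by making $A$ a clique.

A set $P$ \emph{links} two distinct vertices $s,s'\notin P$ if some $s$--$s'$ path has interior exactly $P$. To \emph{hang} $P$ from a vertex $s\notin P$ is to add to the current forest a path that starts at $s$ and whose other vertices are exactly those of $P$.

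\subsection{Marked Graphs}

A \emph{marked graph} is a pair $(H,W)$ with $W\subseteq V(H)$. We always write $R=V(H)\setminus W$ for the set of unmarked vertices. In a forest $F\subseteq H$, a vertex is \emph{bad} if it lies in $R$ and has degree at most $1$. The \emph{cost} of $F$ is its number of bad vertices, and $\cost(H,W)$ is the minimum cost of a spanning forest of $H$, where isolated vertices are allowed.

Edges inside $W$ do not affect $\cost(H,W)$. If $H$ is connected, the minimum is attained by a spanning tree. Thus for $n\ge2$, the pair $(G,k)$ is a yes-instance if and only if $\cost(G,\emptyset)\le n-k$.

We call $(H,W)$ \emph{reduced} if $|N(K)|\ge2$ for every clique $K\subseteq R$.

\begin{lemma}\label{lem:clique}
Let $(H,W)$ be reduced and let $K\subseteq R$ be a clique. The pairs linked by $K$ form a connected graph on $N(K)$. For every $y\in K$, the clique $K$ can be hung from some vertex of $N(K)$ with $y$ last.
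\end{lemma}
\begin{proof}
This is clear if $|K|=1$. Otherwise no single vertex $x$ covers all edges leaving $K$, as then $N(K\setminus\{x\})=\{x\}$. By K\H{o}nig's theorem there are disjoint edges $y_1s_1,y_2s_2$ leaving $K$, with $y_1,y_2\in K$. So $K$ links $s_1$ with $s_2$, and it links every other vertex of $N(K)$ with $s_1$ or $s_2$. For the second claim, start with an edge $s_iy_i$ such that $y_i\ne y$.
\end{proof}

\subsection{Matchings, Forests and Connectivity}

For disjoint vertex sets $A$ and $D$, a \emph{double matching} from $A$ to $D$ is a set of $A$--$D$ edges with at most two edges at each vertex of $A$ and at most one at each vertex of $D$. A maximum one can be found by a flow computation.

\begin{lemma}\label{lem:double}
Let $M$ be a maximum double matching from $A$ to $D$. There is a set $D_0\subseteq D$, containing all vertices of $D$ missed by $M$, such that every vertex of $A$ with a neighbor in $D_0$ is joined by $M$ to two vertices of $D_0$.
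\end{lemma}
\begin{proof}
Let $D_0$ be the set of vertices of $D$ reachable by $M$-alternating paths from missed vertices of $D$. A vertex of $A$ with a neighbor in $D_0$ is reachable too. It has two $M$-edges, since otherwise we could augment $M$, and their other ends are reachable.
\end{proof}

The next statement is the matroid intersection theorem~\cite{Edmonds} for a graphic matroid and a partition matroid.

\begin{proposition}\label{prop:rainbow}
In an edge-colored multigraph one can find, in polynomial time, a forest $\Psi$ whose edges have distinct colors and a set $\cL$ of colors with the following properties. Every color outside $\cL$ appears in $\Psi$. The edges of $\Psi$ with colors in $\cL$ form a maximal forest among all edges with colors in $\cL$.
\end{proposition}

We also use three theorems on highly connected graphs. They serve only to prove that our rules are sound, so the algorithm is deterministic.

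\begin{proposition}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{prop:CE}
If the connectivity of a graph exceeds its independence number, then any two vertices are joined by a Hamiltonian path.
\end{proposition}

\begin{proposition}[Thomas and Wollan~\cite{TW}]\label{prop:TW}
In a $10t$-connected graph, any collection of at most $t$ disjoint pairs of vertices can be joined by vertex-disjoint paths.
\end{proposition}

\begin{proposition}[Censor-Hillel et al.~\cite{CGGHK}]\label{prop:sample}
There are constants $\beta,\gamma>0$ with the following property. Let an $n$-vertex graph be $\kappa$-connected, where $\kappa\ge\beta\log n$, and keep each vertex independently with probability $1/2$. With probability at least $9/10$, the kept vertices induce a $\gamma\kappa$-connected graph.
\end{proposition}

\section{Kernelization Algorithm}\label{sec:alg}

The algorithm relies on two lemmas. The first one describes marked graphs in which we fail to find a tree of cost far below $\alpha(R)$.

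\begin{lemma}\label{lem:structure}
Let $(H,W)$ be connected and reduced, with $W\ne\emptyset$. In polynomial time one can find a spanning tree of some cost $\lambda$, a set $X\subseteq V(H)$, and a family $\cK$ of components of $H-X$, each a clique contained in $R$, such that
\[
|X|\le 6q\quad\text{and}\quad|\cK|\ge\lambda-11q,\qquad\text{where } q=\alpha(R)-\lambda .
\]
\end{lemma}

The second one deals with small independence number.

\begin{lemma}\label{lem:small}
Given a connected marked graph $(H,W)$ and an integer $a\ge\max\{1,\alpha(R)\}$, one can compute in polynomial time a connected marked graph of the same cost with $O(a^2)$ unmarked vertices.
\end{lemma}

We postpone their proofs to Sections~\ref{sec:structure} and~\ref{sec:small}. Let $(G,k)$ be an instance and let $p\ge\max\{1,k-\tau(G)\}$. Whenever we determine the answer, we output an equivalent instance of constant size. In particular, if $G-v$ is complete for some vertex $v$, then $G$ has a Hamiltonian path and we are done. Otherwise we start from $(H,W)=(G,\emptyset)$ and $\ell=n-k$, and the question is whether $\cost(H,W)\le\ell$. Since $\tau(G)=n-\alpha(G)$, we have
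\begin{equation}\label{eq:promise}
\alpha(R)\le\ell+p .
\end{equation}
The following five rules are executed in order, and only Rule~4 uses the value of $p$.

\begin{description}
\item[Rule 1] While some clique $K\subseteq R$ has $N(K)=\{w\}$, delete $K$, mark $w$, and decrease $\ell$ by $1$.

\item[Rule 2] Choose any vertex $r$ and apply Lemma~\ref{lem:structure} to $(H,W\cup\{r\})$. If $\lambda<\ell$, answer yes.
\end{description}

The cliques in Rule~1 are components of $H-w$, so they are easy to find. After Rule~1 the marked graph is reduced, and marking $r$ keeps it so. Rule~2 is correct because the tree found has cost at most $\lambda+1$ in $(H,W)$.

To prepare the next rule, let $\hat X$ be a copy of $X$ and $o$ a new vertex. Form an edge-colored multigraph on $X\cup\hat X\cup\{o\}$. For each $K\in\cK$ it has an edge $ss'$ of color $K$ for every pair linked by $K$, and an edge $o\hat s$ of color $K$ for every $s\in N(K)$. Let $\Psi$ and $\cL\subseteq\cK$ be given by Proposition~\ref{prop:rainbow}. Then
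\begin{equation}\label{eq:rest}
|\cK\setminus\cL|\le|E(\Psi)|\le2|X| .
\end{equation}
The pairs linked by members of $\cL$ form a graph on $\bigcup_{K\in\cL}N(K)$. For a component $S$ of this graph, let $\cL_S$ consist of the members of $\cL$ with a neighbor in $S$. By Lemma~\ref{lem:clique}, $|S|\ge2$ and all neighbors of these cliques lie in $S$. The edges of $\Psi$ show that
\begin{itemize}
\item[$(\ast)$] some $|S|-1$ members of $\cL_S$ link pairs that form a tree on $S$, and $|S|$ other members can be hung from distinct vertices of $S$.
\end{itemize}

\begin{description}
\item[Rule 3] For every such $S$, delete the cliques of $\cL_S$, identify $S$ into a single marked vertex, and decrease $\ell$ by $|\cL_S|-|S|+1$.

\item[Rule 4] Apply Lemma~\ref{lem:small} with $a=30p$.

\item[Rule 5] If $|R|\le1$, compute the answer directly. Otherwise take a maximum double matching from $R$ to $W$ and delete the marked vertices that it misses. Put $k'=|V(H)|-\ell$. Make $W$ a clique, attach a pendant vertex to each vertex of $W$, and output the resulting graph with $k'$.
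\end{description}

\begin{lemma}\label{lem:sound}
Rules~1 and~3 keep $H$ connected and preserve the answer, and Rule~1 preserves~\eqref{eq:promise}. After Rule~3, $H[R]$ is an induced subgraph of $G$ and $\alpha(R)\le30p$.
\end{lemma}
\begin{proof}
Both rules contract connected sets into marked vertices. So $H$ stays connected and $H[R]$ stays an induced subgraph of $G$.

Consider Rule~1. Every spanning tree of $H$ has a bad vertex in $K$, and deleting $K$ changes no degree except that of $w$. Conversely, take a spanning tree of $H-K$ and hang $K$ from $w$. This adds one bad vertex, in $K$. The vertex $w$ is not bad: it has degree at least $2$ unless $H-K=\{w\}$, and in that case $w$ was already marked, since $G-w$ is not complete. So the cost drops by exactly $1$. Any independent set of the new $R$ extends by a vertex of $K$, so \eqref{eq:promise} is preserved.

Now consider Rule~3 for one set $S$; this does not affect the other sets. Let $d=|\cL_S|-|S|+1$. Given a forest of the new graph, replace each edge at the new vertex by an original edge at $S$. Add the paths from $(\ast)$, and hang the remaining cliques of $\cL_S$ anywhere in $S$. We get a forest in which all vertices of $S$ have degree at least $2$, and the cost has grown by $d$.

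Conversely, let $F$ be a spanning forest of the old graph, and suppose that exactly $j$ cliques of $\cL_S$ contain no bad vertex. Each of them contains the interior of a path of $F$ between two distinct vertices of $S$. Hence, once all cliques of $\cL_S$ are deleted, $S$ meets at least $j+1$ components. While two vertices of $S$ lie in one component, delete the first edge of the path between them. This happens at most $|S|-j-1$ times, and each time at most one vertex outside $S$ becomes bad. Identifying $S$ now gives a forest of the new graph. Its cost is at most that of $F$ plus $-(|\cL_S|-j)+(|S|-j-1)=-d$.

It remains to bound $\alpha(R)$. If Rule~2 does not stop, then $\lambda\ge\ell$, so $q\le p$ by~\eqref{eq:promise}. Hence $|X|\le6p$ and $|\cK|\ge\ell-11p$. An independent set that avoids $X$ and the cliques of $\cK$ extends by one vertex from each of these cliques, so it has at most $(\ell+p)-|\cK|\le12p$ unmarked vertices. The set $X$ contributes at most $6p$ more. By~\eqref{eq:rest}, the cliques that survive Rule~3 contribute at most $12p$.
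\end{proof}

\begin{lemma}\label{lem:unmark}
If $H$ is connected and $|R|\ge2$, then Rule~5 outputs an equivalent instance of \textsc{MIST} on at most $5|R|$ vertices.
\end{lemma}
\begin{proof}
If $W=\emptyset$ this is clear. Otherwise let $M$ be the double matching and let $D_0\subseteq W$ be given by Lemma~\ref{lem:double}. In an optimal forest, delete all edges at $D_0$ and add the edges of $M$ at $D_0$. The result is a forest, no vertex becomes bad, and the missed vertices are isolated. So deleting them preserves the cost and leaves $|W|\le2|R|$.

Every component of $H[R]$ still has a neighbor in $W$, so the output graph is connected. In each of its spanning trees the vertices of $W$ are internal and the pendant vertices are leaves. The maximum number of internal vertices is therefore $|V(H)|-\cost(H,W)$.
\end{proof}

After Rule~3 we have $|R|\le\chi(G)\,\alpha(R)\le30\,\chi(G)\,p$. Omitting Rule~4, we obtain the following.

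\begin{theorem}\label{thm:chi}
Any instance $(G,k)$ of \textsc{MIST} can be reduced in polynomial time to an equivalent instance on at most $150\,\chi(G)\max\{1,k-\tau(G)\}$ vertices.
\end{theorem}

With Rule~4, Lemmas~\ref{lem:small}--\ref{lem:unmark} give our main result.

\begin{theorem}\label{thm:main}
There is a polynomial time algorithm that, given a connected graph $G$ and integers $k$ and $p\ge1$ with $k\le\tau(G)+p$, outputs an instance of \textsc{MIST} that is equivalent to $(G,k)$ and has $O(p^2)$ vertices.
\end{theorem}

\begin{corollary}
Given $p\ge1$, instances with $k\le\tau(G)+p$ can be solved in time $2^{O(p^2)}+n^{O(1)}$.
\end{corollary}
\begin{proof}
Apply Nederlof's $2^nn^{O(1)}$ time algorithm~\cite{Nederlof} to the kernel.
\end{proof}

\section{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

Start with any spanning tree $T$, of cost $\lambda$. The argument below examines polynomially many other spanning trees, each constructed in polynomial time. If one of them has cost less than $\lambda$, we say that we \emph{win}, and we restart with that tree. This happens at most $|V(H)|$ times, so we may assume that we never win.

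Root all trees at a fixed vertex $r\in W$. A vertex is \emph{rich} if it is marked or has degree at least $3$. The \emph{leg} $P_v$ of a bad vertex $v$ is the maximal upward path from $v$ without rich vertices. Its highest vertex is the \emph{top} $t_v$, and the parent of $t_v$ is the \emph{base} $b_v$, which is rich. Distinct legs are disjoint.

\begin{itemize}
\item[(A)] In every examined tree of cost $\lambda$, the bad vertices are pairwise nonadjacent in $H$.
\end{itemize}
Indeed, if bad vertices $v,v'$ are adjacent, then we win by replacing $t_vb_v$ with $vv'$. In particular $q\ge0$.

From now on, legs are those of $T$. Put one leg of each base into the first \emph{class}, and all other legs into the second class. Deleting any set of legs of one class creates no bad vertex. For the first class, this holds because each base loses at most one edge. For the second class, each unmarked base keeps its parent and its leg of the first class.

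\begin{lemma}\label{lem:legs}
At most $5q$ legs are not cliques.
\end{lemma}
\begin{proof}
Call $y\in P_v$ an \emph{end} if $P_v$ can be hung from $b_v$ with $y$ last. By (A), ends of different legs are nonadjacent. Also, $t_v$ is not adjacent to an end $y$ of another leg, since otherwise we win by making $y$ a leaf and moving $P_v$ below it.

We compute a set $E_v$ of ends, and store one path from $b_v$ for each. Start with $v$ and its path in $T$. If $y\in E_v$ is adjacent to a vertex $z$ on its stored path, then reversing the part after $z$ shows that the successor of $z$ is an end. If this end is new, add it and store the new path. Continue until $E_v$ is closed. At most $q$ sets $E_v$ are not cliques, because we get an independent set by taking two nonadjacent ends from each of them and $v$ from every other leg.

Suppose that $E_v$ is a clique but $P_v$ is not; call such a leg \emph{special}. Every $y\in E_v\setminus\{v\}$ is adjacent to $v$, so its child is in $E_v$. Thus $E_v$ is a lowest segment of $P_v$. Let $x\in P_v$ be the parent of its highest vertex. By induction, every stored path begins with the path of $T$ from $b_v$ to $x$, since a reversal at a vertex above $x$ would create an end above $E_v$. For the same reason, $x$ is the only vertex of $N(E_v)$ in $P_v\cup\{b_v\}$. This has two consequences.
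\begin{itemize}
\item Some $y_v\in E_v$ is nonadjacent to $t_v$. Otherwise $t_v=x$ and $P_v$ is a clique.
\item As $(H,W)$ is reduced, $E_v$ has a neighbor $z_v\notin P_v\cup\{b_v\}$. Traversing a stored path backwards, we can hang $P_v$ from $z_v$ with $t_v$ last.
\end{itemize}
Let $P_v,P_{v'}$ be special legs of the same class with adjacent tops. If $z_v\notin P_{v'}$, we win: delete both legs, hang $P_v$ from $z_v$ with $t_v$ last, and hang $P_{v'}$ from $t_v$. So the tops of the special legs of one class induce a graph of maximum degree at most $1$.

If there are $j$ special legs, then at least $j/4$ of their tops are thus pairwise nonadjacent. Add to these tops the vertex $y_v$ of each special leg and the vertex $v$ of each other leg. This gives an independent set of size at least $\lambda+j/4$, so $j\le4q$.
\end{proof}

Fix a class. Let $\cA$ be the family of its legs that are cliques, and let $T'$ be $T$ with these legs deleted. The set $L'$ of bad vertices of $T'$ has size $\lambda-|\cA|$.

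\begin{lemma}\label{lem:nonadj}
Every $K\in\cA$ has $N(K)\subseteq V(T')$.
\end{lemma}
\begin{proof}
Let $yy'$ be an edge with $y\in K$ and $y'\in K'$, for distinct $K,K'\in\cA$. If $y$ is an end of $K$, we win by making $y$ a leaf and hanging $K'$ from it. So every edge between two members of $\cA$ joins the tops of two cliques of size at least $2$. The clique $K\setminus\{y\}$ has a neighbor $z\ne y$, and by the previous sentence $z\in V(T')$. We win by deleting $K$ and $K'$, hanging $K$ from $z$ with $y$ last, and hanging $K'$ from $y$.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $K_1,\dots,K_m\in\cA$ be distinct cliques with distinct neighbors $s_i\in N(K_i)$. Then $m\le3q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clique}, $K_i$ links $s_i$ with some vertex $s_i'$. Let $\pi_i$ be the path of $T'$ from $s_i$ to $s_i'$, and let $e_i=s_iu_i$ be its first edge. \emph{Switch $i$} adds to $T'$ the $s_i$--$s_i'$ path through $K_i$ and deletes $e_i$. The result is a tree in which $K_i$ has no bad vertex and only $u_i$ can have lost degree.

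Hanging the other members of $\cA$ gives a spanning tree, and we win unless $u_i$ has become bad. Hence $u_i\in R\setminus L'$. Moreover, $K_i$ does not link $s_i$ with $u_i$, since with the choice $s_i'=u_i$ no degree would drop. So some $y_{K_i}\in K_i$ is nonadjacent to $u_i$. Choose $y_K\in K$ arbitrarily for the other $K\in\cA$, and put
\[
Y=L'\cup\{y_K:K\in\cA\},\qquad\text{so that } |Y|=\lambda .
\]
Below, every clique $K$ not used in a switch is hung with $y_K$ last, which is possible by Lemmas~\ref{lem:clique} and~\ref{lem:nonadj}. Each tree obtained has its bad vertices inside a set of size at most $\lambda$ that we name. As we do not win, that set has size $\lambda$, and it is independent by (A).

With no switch, the set is $Y$. With switch $i$, it is $Y\cup\{u_i\}\setminus\{y_{K_i}\}$. By the choice of $y_{K_i}$, it follows that $Y\cup\{u_i\}$ is independent. If $e_i\notin\pi_j$, then switch $i$ can be followed by switch $j$, and the set is $Y\cup\{u_i,u_j\}\setminus\{y_{K_i},y_{K_j}\}$. In this case $u_i$ and $u_j$ are distinct and nonadjacent.

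Order $V(T')$ by a depth first preorder, and split the indices into three groups:
\begin{enumerate}
\item $u_i$ is a child of $s_i$;
\item $u_i$ is the parent of $s_i$, and $s_i<s_i'$;
\item $u_i$ is the parent of $s_i$, and $s_i>s_i'$.
\end{enumerate}
Suppose that $i\ne j$, $e_i\in\pi_j$ and $e_j\in\pi_i$. Let $A$ be the component of $T'-e_i$ containing $s_i$, and $B$ the component of $T'-e_j$ containing $s_j$. Then $A\cap B=\emptyset$, $s_i'\in B$ and $s_j'\in A$. (This also holds if $e_i=e_j$, because $s_i\ne s_j$.) The indices $i,j$ are not both in group 1, since then $r\in A\cap B$. If neither is in group 1, then $A$ and $B$ are disjoint intervals of the preorder, so one index is in group 2 and the other in group 3.

Hence, within each group, the vertices $u_i$ are distinct and pairwise nonadjacent. Adding those of the largest group to $Y$ gives $\alpha(R)\ge\lambda+m/3$.
\end{proof}

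We conclude the proof of Lemma~\ref{lem:structure}. For each class, consider the bipartite graph that joins each $K\in\cA$ to the vertices of $N(K)$. By Lemma~\ref{lem:matching}, applied to a maximum matching, and by K\H{o}nig's theorem, we find a vertex cover of it with at most $3q$ elements. Let $X$ consist of the vertices of $H$ in the two covers, so $|X|\le6q$. Let $\cK$ consist of the legs that are cliques, belong to neither cover, and avoid $X$. They are components of $H-X$. Each element of a cover excludes at most one leg, so $|\cK|\ge\lambda-5q-6q$ by Lemma~\ref{lem:legs}.\qed

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}

Throughout this section $\alpha(R)\le a$. Adding edges, marking vertices and deleting vertices all preserve this bound. We first put optimal forests into a normal form, then justify four operations, and finally combine them.

A \emph{frame} is a pair $(F,Z)$, where $F$ is a spanning forest and $Z$ is a set of at most $4a$ vertices, such that the vertices of $R\setminus Z$ have degree $2$ in $F$ and those of $W\setminus Z$ have degree $0$.

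\begin{lemma}\label{lem:frame}
There is a frame $(F,Z)$ in which $F$ has minimum cost.
\end{lemma}
\begin{proof}
Take an optimal forest $F$ with the fewest edges. Since $R$ can be covered by at most $a$ disjoint paths~\cite{GM}, there are at most $2a$ bad vertices. Root each tree at a marked vertex if it has one, and otherwise at a vertex of degree at most $1$. For every unmarked vertex with children, call one child \emph{first}. A \emph{head} is a vertex that is neither a root nor a first child.

An unmarked vertex that is not bad has both a parent and a first child. So no head is marked, since the edge to its parent could be deleted at no cost. If two heads $u,u'$ are adjacent, delete the edges to their parents and add $uu'$. This gives a forest with fewer edges and no new bad vertex. Hence the heads form an independent subset of $R$, and there are at most $a$ of them.

Every unmarked vertex of degree at least $3$, and every marked vertex with a child, is the parent of a head. From a marked vertex that is childless but not isolated, move upwards as long as the current vertex is a first child. We stop at a head, and different starting vertices give different heads. So we can let $Z$ consist of the bad vertices, the unmarked vertices of degree at least $3$, and the marked vertices that are not isolated.
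\end{proof}

\begin{lemma}\label{lem:cross}
Let $U\subseteq R$ and let $(F,Z)$ be a frame in $H^U$. Then $H^U$ has a frame $(F',Z)$ with the same degrees in which at most $12a$ edges leave $U$, all of them edges of $F$.
\end{lemma}
\begin{proof}
Among the forests with the same degrees whose edges leaving $U$ belong to $F$, choose $F'$ with the fewest such edges. Root every nontrivial tree at a vertex of $Z$, and fix a preorder of the forest. An \emph{excursion} is a path of $F'$ with both ends in $U$ whose interior is nonempty and avoids $U\cup Z$. Its interior vertices lie in $R$ and have degree $2$, so it runs downwards. Write it as $xu\dots vx'$, where possibly $u=v$, and order the excursions by the preorder of $u$.

Suppose that there are more than $2a$ excursions. Consider those whose vertex $u$ is adjacent to the vertex $u$ of no later excursion. These vertices are independent, so there are at most $a$ of them. Likewise, at most $a$ excursions have their vertex $v$ adjacent to the vertex $v$ of no earlier excursion. Hence there are three excursions $x_iu_i\dots v_ix_i'$, for $i=1,2,3$ in this order, with
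\[
v_1v_2\in E(H)\quad\text{and}\quad u_2u_3\in E(H).
\]

If $u_2$ is a descendant of $u_1$, replace $v_1x_1'$ and $v_2x_2'$ by $v_1v_2$ and $x_1'x_2'$. This reverses a segment of a path.

Otherwise $u_3$ is not a descendant of $u_1$ either, so the subtrees at $u_1$ and $u_3$ are disjoint. Replace the second excursion by the edge $x_2x_2'$. Then exchange the subtrees at $x_1'$ and $u_3$: delete $v_1x_1'$ and $x_3u_3$, and add the edge $x_3x_1'$ and the path $v_1v_2\dots u_2u_3$.

In both cases we get a forest with the same degrees, and the edges leaving $U$ form a proper subset of the old ones. This is a contradiction, so at most $4a$ edges leaving $U$ lie on excursions.

Every other edge leaving $U$ starts a path that ends in $Z\setminus U$ and has no interior vertex in $U\cup Z$. These paths have distinct last edges. Suppressing the vertices of $R\setminus Z$ yields a forest on $Z$, so the degrees in $Z$ sum to at most $2|Z|$. There are therefore at most $8a$ such paths.
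\end{proof}

For a frame as in Lemma~\ref{lem:cross}, the \emph{terminals} of $U$ are the vertices of $U$ that lie in $Z$ or on an edge of $F'$ leaving $U$. There are at most $16a$ of them. The forest $F'[U]$ is a subdivision of a forest $\Phi$ on the terminals, and $\Phi$ has an edge if $|U|>16a$.

To \emph{realize} $\Phi$ is to join the ends of its edges by internally disjoint paths of $H[U]$ whose interiors partition the nonterminal vertices of $U$. Substituting these paths for $F'[U]$ gives a forest of $H$ with the same degrees as $F'$.

\begin{lemma}\label{lem:closure}
There is a constant $C$ such that $\cost(H^U,W)=\cost(H,W)$ whenever $U\subseteq R$ induces a $\kappa$-connected graph with $\kappa\ge C(a+\log|R|)$.
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:frame} and~\ref{lem:cross} to $H^U$. It suffices to realize $\Phi$. Partition $U$ into two parts at random. By Proposition~\ref{prop:sample} and the Chernoff bound, if $C$ is large then with positive probability both parts are $200a$-connected and every vertex of $U$ has at least $200a$ neighbors in each. Delete the terminals from the two parts to get $U_1$ and $U_2$, which satisfy the same conditions with $184a$.

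Set aside one edge $xx'$ of $\Phi$. For each other edge choose a neighbor in $U_2$ of each of its ends, all distinct. Join the resulting pairs by disjoint paths in $U_2$, using Proposition~\ref{prop:TW}. The nonterminal vertices not yet used include $U_1$, and each has at least $184a$ neighbors in $U_1$. So they induce a $184a$-connected graph. By Proposition~\ref{prop:CE}, it has a Hamiltonian path from a neighbor of $x$ to a neighbor of $x'$.
\end{proof}

The next lemma merges cliques that are joined through many outside vertices, possibly of small degree. A set \emph{crosses} a bipartition if it meets both parts.

\begin{lemma}\label{lem:merge}
Let $Q_1,\dots,Q_m\subseteq R$ be disjoint cliques with union $Q$, where $2\le m\le a$, and let $\Sigma\subseteq R\setminus Q$. Suppose that each $s\in\Sigma$ has a set $e(s)\subseteq\{1,\dots,m\}$ of size at least $2$ and a neighbor $y(s,i)\in Q_i$ for each $i\in e(s)$, and that all vertices $y(s,i)$ are distinct. If every bipartition of $\{1,\dots,m\}$ is crossed by $e(s)$ for at least $200a$ vertices $s$, then $\cost(H^Q,W)=\cost(H,W)$.
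\end{lemma}
\begin{proof}
Take an optimal frame $(F,Z)$ in $H^Q$ with at most $12a$ edges leaving $Q$. Discard from $\Sigma$ the vertices of $Z$, and every $s$ for which some $y(s,i)$ is a terminal of $Q$. At most $20a$ vertices are discarded. Put $U=Q\cup\Sigma$ and apply Lemma~\ref{lem:cross} to $(F,Z)$ and $U$. It suffices to realize the resulting forest $\Phi$.

Every terminal of $U$ in $Q$ was a terminal of $Q$, so it differs from all $y(s,i)$ with $s\in\Sigma$. At most $12a$ terminals lie in $\Sigma$, and each has degree at most $1$ in $\Phi$. If such a terminal $s$ has degree $1$, begin its path with an edge to some $y(s,i)$, and regard that vertex as the terminal instead. Now all edges of $\Phi$ have their ends in $Q$. Call the vertices of $\Sigma$ that were not terminals \emph{connectors}.

We reserve two sets of connectors.
\begin{enumerate}
\item Take $m-1$ connectors $s$, each with two chosen indices in $e(s)$, such that these index pairs form a tree on $\{1,\dots,m\}$.
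\item Take $m-1$ disjoint pairs $(s,s')$ of further connectors, with $s$ adjacent to $s'$ and with two chosen indices in $e(s)$, such that these index pairs also form a tree.
\end{enumerate}
Both can be built greedily. At most $35a$ vertices of the original $\Sigma$ are ever discarded, terminals or reserved. So every bipartition is crossed by at least $165a$ available connectors, and two of these are adjacent because $\alpha(R)\le a$.

Next we route the edges of $\Phi$. Build an auxiliary graph from disjoint cliques $D_1,\dots,D_m$ of size $160a$ by adding each unreserved connector $s$ and joining it to all of $D_i$ for $i\in e(s)$. This graph is $160a$-connected. Represent each edge $xx'$ of $\Phi$, with $x\in Q_i$ and $x'\in Q_j$, by its own pair of vertices in $D_i$ and $D_j$, and apply Proposition~\ref{prop:TW}. After shortcutting, the path for $xx'$ gives a sequence $i=i_0,s_1,i_1,\dots,s_h,i_h=j$ with distinct indices and $i_{g-1},i_g\in e(s_g)$. It corresponds to the path
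\[
x,\ y(s_1,i_0),\ s_1,\ y(s_1,i_1),\ y(s_2,i_1),\ s_2,\ \dots,\ y(s_h,i_h),\ x'
\]
of $H$, which is the edge $xx'$ if $h=0$. These paths are internally disjoint, and each begins with an edge inside a clique.

It remains to cover the unused vertices. Form a multigraph on $\{1,\dots,m\}$ as follows.
\begin{itemize}
\item A connector of the first reserved set gives an edge between its chosen indices.
\item An unused, unreserved connector $s$ gives an edge between any two indices of $e(s)$.
\item A reserved pair $(s,s')$ gives an edge, possibly a loop, between a fixed index of $e(s')$ and one of the two chosen indices of $s$.
\end{itemize}
Changing the choice for one reserved pair flips the parity of the degrees at its two chosen indices. These index pairs form a spanning tree, so we can make all degrees even. The multigraph is connected by the first reserved set, and hence has an Euler tour.

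Through the vertices $y(s,i)$, the tour becomes a cycle of $H[U]$. This cycle avoids the terminals and the paths above, contains all remaining connectors, and has an edge inside every $Q_i$. Splice it into one of the paths by exchanging two edges inside a common clique. Finally, insert the uncovered vertices of each $Q_i$ into an edge inside $Q_i$. This realizes $\Phi$.
\end{proof}

The last two operations reduce the number of unmarked vertices.

\begin{lemma}\label{lem:mark}
If a clique $Q\subseteq R$ has a matching of size $8a+2$ to $W$, then $\cost(H,W\cup Q)=\cost(H,W)$.
\end{lemma}
\begin{proof}
Marking cannot increase the cost. Conversely, take an optimal frame $(F,Z)$ for $(H,W\cup Q)$. At most $4a$ vertices of $Q\cup W$ are not isolated in $F$. So at least $4a+2$ matching edges $yw$, with $y\in Q$, have both ends isolated. For each $x\in Q$ that is not isolated in $F$, add a path $xyw$ using its own such edge. Cover the rest of $Q$ by one path that begins and ends with two further such edges. The result is a forest in which all vertices of $Q$ have degree at least $2$.
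\end{proof}

\begin{lemma}\label{lem:shrink}
Let $Q\subseteq R$ be a clique, let $M$ be a maximum double matching from $N(Q)$ to $Q$, and let $Y$ be the set of vertices of $Q$ missed by $M$. If $|Y|\ge2$, then deleting all but two vertices of $Y$ preserves the cost and keeps $H$ connected.
\end{lemma}
\begin{proof}
Let $D_0\supseteq Y$ be given by Lemma~\ref{lem:double}. Every neighbor of $Y$ outside $Q$ has a neighbor in $Q\setminus Y$, so connectedness is preserved. Let $y,y'$ be the two vertices kept. Obtain $H_0$ from $H$ by deleting $Y\setminus\{y,y'\}$ and all edges from $y$ and $y'$ that leave $Q$. We show that $H$ and $H_0$ have the same cost. The lemma follows by applying this fact also to $H-(Y\setminus\{y,y'\})$.

Take an optimal forest of $H_0$. We may assume that $y$ is not isolated, as otherwise we can add $yy'$. Subdividing an edge at $y$ by the deleted vertices gives a forest of $H$ of the same cost.

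Conversely, take an optimal forest of $H$. While some $s\notin Q$ has three forest neighbors $x_1,x_2,x_3\in Q$, replace $sx_3$ by $x_1x_3$; this creates no bad vertex. Now replace every vertex of $D_0$ in the forest by a new unmarked vertex, called a \emph{ghost}, which we regard as part of the clique $Q$. Each $s\notin Q$ has at most two edges to ghosts. Subdivide them by the $M$-partners of $s$ in $D_0$. The cost is unchanged, and ghosts now have neighbors only inside the clique.

A ghost can be removed without increasing the cost: delete it if it is isolated, and otherwise contract it into a neighbor. Indeed, the neighbor loses degree only if the ghost was bad. Remove ghosts until their number equals the number of vertices of $(D_0\setminus Y)\cup\{y,y'\}$ that are absent from the forest, and then rename the ghosts as these vertices. We obtain a spanning forest of $H_0$.
\end{proof}

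We now prove Lemma~\ref{lem:small}. Let $\kappa=\lceil C(a+\log|R|)\rceil$. One \emph{round} consists of four steps, each of which preserves the cost and keeps $H$ connected.

\begin{description}
\item[Step 1] Start with $S=\emptyset$. While a component of $H[R\setminus S]$ with more than $\kappa$ vertices has a separator of size less than $\kappa$, add this separator to $S$. Call the final components \emph{pieces}. The number of components grows each time and never exceeds $a$. So there are at most $a$ pieces, and $|S|\le a\kappa$. Pieces with more than $\kappa$ vertices are \emph{large}. They are $\kappa$-connected, and we turn each into a clique by Lemma~\ref{lem:closure}.

\item[Step 2] For each large piece $Q$, find a maximum matching $M_Q$ between $Q$ and $S$. For $s\in S$, let $e(s)$ be the set of large pieces whose matching covers $s$. Put all large pieces into one group. While some group has a bipartition crossed by $e(s)$ for fewer than $200a$ vertices $s$, split the group accordingly. This is a minimum cut computation in a hypergraph.

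If a group with at least two pieces remains, restrict the sets $e(s)$ to it and let $\Sigma$ consist of the vertices $s$ for which at least two pieces are left. By Lemma~\ref{lem:merge} we can turn the union of the group into one clique. Treat it as a single large piece and repeat Step~2.

Otherwise, fewer than $a$ splits have separated all large pieces. Each $e(s)$ crosses at least $|e(s)|-1$ of them, so
\begin{equation}\label{eq:sum}
\sum_Q|M_Q|=\sum_{s\in S}|e(s)|\le|S|+200a^2 .
\end{equation}

\item[Step 3] Mark all vertices of every large piece that has a matching of size $8a+2$ to $W$, by Lemma~\ref{lem:mark}. The other pieces are not adjacent to it and are unaffected.

\item[Step 4] Apply Lemma~\ref{lem:shrink} to every remaining large piece $Q$ for which it deletes a vertex. We have $N(Q)\subseteq S\cup W$, and a double matching contains a matching of at least half its size. So at most $2(|M_Q|+8a+1)+2$ vertices of $Q$ remain.
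\end{description}

The set $S$ and the pieces that are not large have at most $2a\kappa$ vertices in total. By~\eqref{eq:sum}, the large pieces retain $O(a\kappa)$ unmarked vertices. Thus a round that starts with $N$ unmarked vertices ends with $O(a(a+\log N))$ of them.

Repeat rounds until $R$ is empty or stops shrinking. In the latter case $N=O(a(a+\log N))$. Since $\log N=O(\sqrt N)$, this gives $N=O(a^2)$.\qed

\section{Conclusion}

We have shown that \textsc{MIST} has a kernel whose number of vertices is quadratic in any given bound $p\ge\max\{1,k-\tau(G)\}$, and linear in $k-\tau(G)$ when the chromatic number is bounded.

The result also applies to path covers. Add to a graph $G$ a universal vertex with a pendant neighbor. The new graph has independence number $\alpha(G)+1$, and it has a spanning tree with at most $j+1$ leaves exactly when $G$ can be covered by at most $j$ disjoint paths. For $j\ge\alpha(G)-p$, Theorem~\ref{thm:main} therefore compresses the problem studied in~\cite{FGJKSS} to an instance of \textsc{MIST} on $O(p^2)$ vertices.

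Two questions remain open. Is there a kernel with $O(k-\tau(G))$ vertices for all graphs? Can a polynomial bound be achieved when $p$ is not supplied? Since Rules~1--3 are linear and need no promise, both questions concern only Lemma~\ref{lem:small}.

\end{document}
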